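\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\cD{\mathcal{D}}
\def\CO{\mathcal{O}}
\def\CH{\mathsf{CH}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\St}{\widetilde{\mathsf{S}}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\cl}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}

\title{Doubling, shearing, and the weight decomposition\\ in torus rank one}
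\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Bae, Feusi, Iribar L\'opez and Molcho on the unit section and the weight decomposition for degenerations of principally polarized abelian varieties of torus rank at most one. The proofs rest on two facts: the doubling map is resolved by a single blowup, and the shear $(x,y)\mapsto(x,x+y)$ is a flop. We use neither a Fourier transform on the degenerate family nor logarithmic geometry.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a field $\Bbbk$ and an integer $g\geq 1$. Cycles on the universal principally polarized abelian variety $\X_g\to\A_g$ obey two rules, which come from the work of Beauville \cite{Beauville} and Deninger--Murre \cite{DM}:
\begin{enumerate}[label=(\roman*)]
\item The unit section has class $\theta^g/g!$.
\item The graph of multiplication by $N$ depends polynomially on $N$. Its coefficients split the relative motive, compatibly with products.
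\end{enumerate}
Bae, Feusi, Iribar L\'opez and Molcho \cite{BFLM} extended both to Mumford's partial compactification $\pi:\X_g'\to\A_g'$ \cite{Mum83}, whose fibers have torus rank at most one. This paper reproves their theorems, in the same generality, from the construction of $\X_g'$, the known theory for abelian schemes, and the blowup formula.

\subsection{The class of the unit section}

Let $e:\A_g'\to\X_g'$ be the unit section, and let $\theta\in\CH^1(\X_g')$ be the extension of the symmetric Theta class with $e^*\theta=0$. Put $C=\X_{g-1}\times_{\A_{g-1}}\X_{g-1}^\vee$, and let $Y\to C$ be the $\PP^1$-bundle compactifying the Poincar\'e bundle. There are finite maps
\[
i:Y\to\X_g',\qquad j:C\to\X_g'
\]
of degree two onto the boundary and onto its singular locus, respectively. Write $N_i$ for the normal bundle of $i$, and $\alpha_1,\alpha_2$ for the Chern roots of the normal bundle of $j$. Define $\sfS_g^c$ as the codimension $c$ part of
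\begin{equation}\label{eq:S}
\exp(\theta)\Big(1+\frac12\, i_*\sum_{k\ge1}s_{k,0}\,c_1(N_i)^{k-1}+\frac12\, j_*\sum_{k,l\ge1}s_{k,l}\,\alpha_1^{k-1}\alpha_2^{l-1}\Big),
\end{equation}
where, in terms of the Bernoulli numbers $B_n$,
\[
s_{k,l}=\frac{(-1/2)^{k+l}}{k!\,l!}\sum_{n=0}^{2l}\binom{2l}{n}B_{2k+n}\,.
\]

\begin{theoremintro}[{\cite[Theorem 1]{BFLM}}]\label{thm:unit}
In $\CH^g(\X_g')$ we have $[e]=\sfS_g^g$.
\end{theoremintro}

An equivalent formula was first stated by Grushevsky--Zakharov \cite{GZ}; see \cite[\S5.4]{BFLM} for the equivalence and for a gap in their argument. The restriction to the semi-abelian locus is due to Bae--Molcho--Pixton \cite{BMP}. Our proof also shows that $\sfS_g^c=0$ for $c>g$.

\subsection{Motivic decomposition and multiplicativity}

For $N\geq1$, let $\tau_N=\{(x,Nx)\}$ be the graph of multiplication by $N$ on $\X_g$, and let $\overline{\tau_N}$ be its closure in $\X_g'\times_{\A_g'}\X_g'$. The transpose $\Gamma_N:=[\overline{\tau_N}]^t$ is a relative correspondence in the sense of Corti--Hanamura \cite{CH}. It acts as pullback along the rational map $N$.

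\begin{theoremintro}[{\cite[Theorem 2]{BFLM}}]\label{thm:dec}
\begin{enumerate}[label=(\alph*)]
\item There are classes $\w_0,\dots,\w_{2g}\in\CH_*(\X_g'\times_{\A_g'}\X_g')$, with $\w_{2g}\ne0$, such that $\Gamma_N=\sum_kN^k\w_k$ for all $N\geq 1$.
\item The $\w_k$ are orthogonal projectors, and the relative Chow motive $h(\X_g')$ is the direct sum of the motives $h_k=(\X_g',\w_k,0)$. If $\Bbbk$ is algebraically closed of characteristic zero, this sum realizes to a decomposition of $R\pi_*\QQ$ into shifts of semisimple perverse sheaves.
\item The subspaces $W_k=\bigoplus_{w\le k}\CH^*(h_w)$ of $\CH^*(\X_g')$ satisfy $W_k\cdot W_l\subseteq W_{k+l}$.
\end{enumerate}
\end{theoremintro}

We also recover the relations that extend $\theta^{g+1}=0$. Let $\St_g^c$ be the codimension $c$ part of
\begin{equation}\label{eq:St}
\exp(\theta)\Big(1-\frac12\,j_*\sum_{k,l\ge1}a_{k,l}\,\alpha_1^{k-1}\alpha_2^{l-1}\Big),\qquad
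a_{k,l}=\frac{(-1/2)^{k+l}}{k!\,l!}\,\frac{(2k)!\,(2l)!}{(2k+2l)!}\,.
\end{equation}

\begin{theoremintro}[{\cite[Theorem 3]{BFLM}}]\label{thm:rel}
The class $\St_g^c$ vanishes for every $c>g$.
\end{theoremintro}

\subsection{Idea of the proofs}

\subsubsection{Sketch of the proof of Theorem \ref{thm:unit}}

Pushforward along the doubling map fixes $[e]$. The weights on the boundary show that it fixes no nonzero boundary class of codimension $g$. So $[e]$ is the only fixed extension of $\theta^g/g!$, and it is enough to check that $\sfS_g^g$ is fixed. On the blowup that resolves doubling, this becomes the duplication formula for Bernoulli numbers.

\subsubsection{Sketch of the proof of Theorem \ref{thm:dec}}

The shear takes $\tau_N$ to $\tau_{N+1}$. It acts by a flop on a small resolution of the fiber square, so polynomiality follows once the action on Chow groups is unipotent. Unipotence is preserved by extensions and can be tested stratum by stratum. There it reduces to translations of abelian schemes and one $2\times2$ matrix.

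For part (c), the blowup formula measures exactly how pullback by doubling fails to be a ring homomorphism. The error term turns out to have smaller weight.

\subsection{Relation to earlier work}

The proofs in \cite{BFLM} use a Fourier--Mukai equivalence for the singular family. They also use weight estimates for tautological classes on its self-products, obtained from log abelian varieties and Brion's formula \cite[\S\S3--4]{BFLM}. Theorem \ref{thm:dec} is then deduced from Theorem \ref{thm:unit}, Ng\^o's support theorem, and the multiplicativity theorem of Maulik--Shen--Yin \cite{MSY}. We need none of these, and our proofs of Theorems \ref{thm:unit} and \ref{thm:dec} are independent of each other. We do not reprove Theorems 4--6 of \cite{BFLM}, which give the presentation of the tautological ring, its Fourier invariance, and the weight estimates just mentioned.

No result of \cite{BFLM} is assumed, but three devices are borrowed from it: the Bernoulli operator, from Pixton's argument in \cite[\S5.3]{BFLM}; the extraction of projectors from the composition law, from \cite[\S6.1]{BFLM}; and the integral \eqref{eq:integral}, from \cite[\S4.5]{BFLM}. The formula for $m^*\theta$ in Lemma \ref{lem:div} is a special case of computations in \cite[\S4.3]{BFLM} and \cite{BGHdJ}. Characterizing an object attached to the unit section by invariance under pushforward is a familiar method for abelian schemes; see Maillot--R\"ossler \cite{MR}. The extension of the group law to a small resolution appears in \cite{KvdG,Bak,BMP}. The unipotence of translations goes back to Bloch \cite{Bloch}, and the action of flops on Chow motives was studied in \cite{LLW}.

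\subsection{Structure of the paper}

\S\ref{sec:prelim} collects the background, and \S\ref{sec:double} describes the doubling map. Theorems \ref{thm:unit}, \ref{thm:dec} and \ref{thm:rel} are proved in \S\ref{sec:unit}, \S\ref{sec:weight} and \S\ref{sec:rel}, respectively.

\subsection*{Conventions}
\begin{itemize}
\item Chow groups have rational coefficients. We use the intersection theory of \cite{Fulton}, extended to Deligne--Mumford stacks in \cite{Vistoli}.
\item A linear operator has \emph{spectrum in} a set $\Lambda\subset\QQ$ if it is killed by a nonzero polynomial whose roots all lie in $\Lambda$. This property passes to invariant subspaces, quotients and extensions.
\end{itemize}

\section{Degenerations of torus rank at most one}\label{sec:prelim}

\subsection{The partial toroidal compactification}

Write $B=\A_g'$ and $X=\X_g'$. Let $G\subset X$ be the semi-abelian scheme and let $Z=X\setminus G$. Powers of $X$, $G$ and $Z$ are taken over $B$. We recall how $X$ is constructed; see \cite{Mum72}, \cite[\S1]{Mum83}, \cite[Chapters III, IV and VI.1]{FC}, and the summary in \cite[\S2]{GZ}.

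\begin{enumerate}[label=(M\arabic*)]
\item The stacks $B$ and $X$ are smooth, $\pi$ is proper and flat, and $\partial B$ is a smooth irreducible divisor. Trivializing the toric part of $G$ defines an \'etale double cover $\cD=\X_{g-1}^\vee\to\partial B$. Over $\cD$, the group $G$ is an extension of the abelian scheme $C\to\cD$ by $\Gm$.

\item Let $t$ be an equation of $\partial B$ on a small affine \'etale chart, and let $R$ be the $t$-adic completion of its ring. The formal completion of $G$ is that of an extension $G^\natural$ of an abelian scheme $A/R$ by $\Gm$. Locally on $A$, choose a fiber coordinate $z$ on $G^\natural$. The charts
\[
\operatorname{Spec}\CO_A[z/t^n,\ t^{n+1}/z],\qquad n\in\ZZ,
\]
glue to a toric bundle over $A$. The formal completion of $X$ is the quotient of the completion of this bundle by $\ZZ$. The generator acts by translation by a period in $G^\natural(R[1/t])$. It multiplies $z$ by $t$ times a unit and covers a translation of $A$.

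\item The class $\theta$ has degree one on the fibers of $Y\to C$.
\end{enumerate}

Thus $X^s$ is toroidal. In the coordinates $r_k=\operatorname{ord}(z_k)/\operatorname{ord}(t)$, its cones are the cones over the unit cubes of $\RR^s$. Consider a subdivision of these cubes into rational polytopes, called \emph{cells}. Assume that it is invariant under $\ZZ^s$ and under $-1$, by which the deck transformation of $\cD$ acts. It defines a toroidal modification $M\to X^s$, which we call a \emph{model}. We only need $s=1,2$.

Each cell $\sigma$ gives a closed stratum of the toric bundle, and hence maps
\[
C^s\xleftarrow{\ \rho_\sigma\ }M_\sigma\xrightarrow{\ \iota_\sigma\ }M,
\]
where $C^s$ is the fiber power over $\cD$. Here $\iota_\sigma$ is finite, and $\rho_\sigma$ is a bundle of complete toric varieties of dimension $s-\dim\sigma$. For $M=X$ we have $\iota_0=i$ and $\iota_{[0,1]}=j$. For smooth $M$, put
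\[
\cl{\sigma}{\gamma}=\iota_{\sigma*}\rho_\sigma^*\gamma,\qquad
\int_\sigma\xi=\rho_{\sigma*}\iota_\sigma^*\xi
\qquad\big(\gamma\in\CH^*(C^s),\ \xi\in\CH^*(M)\big).
\]
An element $n\in\ZZ^s$ identifies $M_\sigma$ with $M_{\sigma+n}$, covering a translation $\tr_n$ of $C^s$. Therefore
\begin{equation}\label{eq:shift}
\cl{\sigma+n}{\gamma}=\cl{\sigma}{\tr_n^*\gamma},\qquad \int_{\sigma+n}\xi=\tr_{n*}\int_\sigma\xi\,.
\end{equation}
A \emph{boundary class} is a class that vanishes over $\A_g$. The open strata are torsors under split tori over $C^s$, so their Chow groups are generated by pullbacks from $C^s$. By excision, the boundary classes are spanned by the $\cl\sigma\gamma$, with $\sigma$ running over representatives of the cells modulo $\ZZ^s$.

\begin{lemma}\label{lem:extend}
Let $\phi$ be an integral $s\times s$ matrix that maps each cell of a model $M$ into a cell of a model $M'$. Then $\phi:G^s\to G^s$ extends to a morphism $M\to M'$, given in charts by the corresponding monomials up to units. If $\sigma'$ is the smallest cell containing $\phi(\sigma)$, the induced map $M_\sigma\to M'_{\sigma'}$ covers $\phi:C^s\to C^s$ and is toric on fibers.
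\end{lemma}

\begin{proof}
The endomorphism $\phi$ of $(G^\natural)^s$ is compatible with the tori and the fans, so it extends to the toric bundles, with the stated description. It sends periods to periods. It therefore descends to the formal quotients, and is algebraic over $R$ by Grothendieck's existence theorem. The resulting map agrees with $\phi$ on the completion of $G^s$, hence on $G^s_R$. So the rational map $M\dashrightarrow M'$ is regular after a faithfully flat base change of $B$, and thus regular.
\end{proof}

\subsection{Weights on abelian schemes}

Let $\pi_A:A\to S$ be an abelian scheme of relative dimension $g'$ over a smooth quasi-projective variety. By \cite{DM,Kunnemann}, there is a decomposition
\[
\CH^*(A)=\bigoplus_{w=0}^{2g'}\CH^{(w)}(A),\qquad N^*=N^w\ \text{ and }\ N_*=N^{2g'-w}\ \text{ on }\CH^{(w)}(A),
\]
and the projection to $\CH^{(2g')}(A)$ is $e_*\pi_{A*}$. Weights add under products. We write $W_w(A)$ for the sum of the pieces of weight at most $w$. Taking invariants extends all this to quotients of such bases by finite groups. By means of level structures, this covers every base used below.

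\begin{lemma}\label{lem:ab}
\begin{enumerate}[label=(\alph*)]
\item Classes of codimension less than $g'$ have no component of weight $2g'$.
\item If $\tr$ is the translation by a section, then $\tr_*-1$ and $\tr^*-1$ map $W_w(A)$ into $W_{w-1}(A)$.
\item On $\X_g$ we have $\theta^g/g!=[e]$ and $\theta^{g+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes in (a) are killed by $\pi_{A*}$. If $\tr$ is the translation by $a$, then $\tr_*-1$ is the Pontryagin product with $[a]-[e]$. This class is killed by $\pi_{A*}$, so it is a sum of eigenvectors of $N_*$ with eigenvalues $N^k$, $k\geq1$. As $N_*$ respects Pontryagin products, (b) follows. Finally, $\theta^c$ has weight $2c$ and $\pi_*\theta^g=g!$, which gives (c).
\end{proof}

\subsection{The blowup formula}

Let $b:\widetilde M\to M$ be the blowup of a smooth stack along a smooth center $F$ of codimension two. Let $\kappa:E\to\widetilde M$ be the exceptional divisor and $p:E\to F$ its projection. Then
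\begin{equation}\label{eq:blowup}
b^*b_*\xi=\xi+\kappa_*p^*p_*\kappa^*\xi\qquad\text{for all }\xi\in\CH^*(\widetilde M).
\end{equation}
Indeed, $\CH^*(\widetilde M)$ is spanned by classes $b^*\alpha$ and $\kappa_*p^*\gamma$ \cite[Proposition 6.7]{Fulton}. For the former, $p_*\kappa^*\xi=0$. For the latter, $b_*\xi=0$ and $p_*\kappa^*\xi=-\gamma$.

\section{The doubling map}\label{sec:double}

Let $b_N:X_N\to X$ be the model whose vertices are the points of $\frac1N\ZZ$. By Lemma \ref{lem:extend}, multiplication by $N$ extends to $m_N:X_N\to X$. This map sends each cell onto a cell of the same dimension and covers an isogeny of $C$, so it is finite. Since $\overline{\tau_N}$ is the image of $(b_N,m_N)$,
\begin{equation}\label{eq:finite}
\text{the second projection }\overline{\tau_N}\to X\text{ is finite.}
\end{equation}

For $N=2$ we write $b,m:\tX\to X$. The map $b$ is the blowup along $Z$, and we use $E,\kappa,p$ as in \eqref{eq:blowup}. The map $m$ is finite between smooth stacks, hence flat. Set
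\[
T=b_*m^*,\qquad T'=m_*b^*,
\]
so that $T$ is the action of $\Gamma_2$. Let $H$ be the strict transform of $\partial X$, and let $\mu$ be multiplication by $2$ on $C\to\cD$.

The chart of the cell $[0,\frac12]$ has coordinates $z$ and $v=t/z^2$, in which
\begin{equation}\label{eq:chart}
E=\{z=0\},\qquad H=\{v=0\},\qquad m^*(z,\,t/z)=(z^2,\,v)\ \text{ up to units.}
\end{equation}
The chart of $[\frac12,1]$ is symmetric. We read off the following.
\begin{itemize}
\item The $\PP^1$-bundle $\tX_0=Y$ is a double cover of $H$. It meets $E$ transversally in two sections, which lie over $X_{[-1,0]}$ and $X_{[0,1]}$.
\item The pullbacks of $E\to Z$ to $X_{[-1,0]}$ and $X_{[0,1]}$ are $\tX_{-1/2}$ and $\tX_{1/2}$.
\item The maps $\tX_0\to X_0$ and $\tX_{\pm1/2}\to X_{\pm1}$ induced by $m$ cover $\mu$. They have degree two and one on the fibers, respectively.
\end{itemize}

\begin{lemma}\label{lem:div}
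Put $D=[\partial X]$ and $\Delta=[Z]$. Then
\begin{gather*}
b^*D=m^*D=H+2E,\qquad b^*\Delta=E(H+E),\qquad m^*\Delta=2EH,\\
m^*\theta=4b^*\theta-E,\qquad m_*1=4^g,\qquad m_*H=\tfrac12\,4^gD .
\end{gather*}
\end{lemma}

\begin{proof}
The formulas for $b^*D$, $m^*D$ and $m^*\Delta$ follow from \eqref{eq:chart}. The normal bundle of $Z$ has first Chern class $D|_Z$, so the key formula \cite[Proposition 6.7(a)]{Fulton} gives $b^*\Delta=E(b^*D-E)$. Doubling has degree $4^g$ on an abelian fiber of $G$ and $2\cdot4^{g-1}$ on a boundary fiber. This gives the two pushforwards.

The class $m^*\theta-4b^*\theta$ vanishes over $\A_g$, so it equals $a\,b^*D+a'E$ with $a,a'\in\QQ$. Restricting to the unit section gives $a[\partial B]=0$, so the first term is zero. Taking degrees on a fiber of $\tX_0$ and using (M3), we get $2-4=2a'$.
\end{proof}

\section{The class of the unit section}\label{sec:unit}

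\subsection{Boundary classes}

\begin{proposition}\label{pro:unique}
Let $c\geq g$. A boundary class $\alpha\in\CH^c(X)$ with $T'\alpha=4^{g-c}\alpha$ is zero.
\end{proposition}

\begin{proof}
Let $K$ be the space of boundary classes of codimension $c$, and let $L\subseteq K$ consist of those of the form $\cl0\gamma$. Then $K=L+j_*\CH^{c-2}(C)$. Applying $m_*$ to \eqref{eq:blowup} gives
\[
T'b_*\xi=m_*\xi+m_*\kappa_*p^*(p_*\kappa^*\xi).
\]
The image of $\kappa_*p^*$ consists of the classes $\cl{\frac12}{\gamma}$, and $m_*\cl{\pm\frac12}{\gamma}=\cl{\pm1}{\mu_*\gamma}$. So by \eqref{eq:shift} the last term always lies in $L$. Taking $\xi=\cl{[0,\frac12]}{\gamma}$, we find
\begin{equation}\label{eq:push1}
T'j_*\gamma\equiv j_*\mu_*\gamma\pmod L .
\end{equation}
For $\xi=\cl0\gamma$, the two sections in which $\tX_0$ meets $E$ give $\kappa_*p^*p_*\kappa^*\xi=\cl{\frac12}{\gamma}+\cl{-\frac12}{\gamma}$. Hence
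\begin{equation}\label{eq:push2}
T'\cl0\gamma=\cl{0}{(2+\tr_1^*+\tr_{-1}^*)\mu_*\gamma}.
\end{equation}
Now $\mu_*$ acts by $2^{2g-2-w}$ in weight $w\le 2g-2$. By \eqref{eq:push2} and Lemma \ref{lem:ab}(b), $T'$ has spectrum in $\{4,8,\dots\}$ on $L$. By \eqref{eq:push1}, it has spectrum in $\{1,2,4,\dots\}$ on $K/L$. This settles the case $c>g$. If $c=g$, the value $1$ can be omitted, because $\CH^{g-2}(C)$ has no part of weight $2g-2$ by Lemma \ref{lem:ab}(a).
\end{proof}

\subsection{The key step}

For $f\in\QQ[\x,\y,\theta]$, let $\bar f$ be the result of exchanging $\x$ and $\y$. If $f$ is symmetric, that is $f=\bar f$, define $\Phi(f)\in\CH^*(X)$ by substituting $D$ for $\x+\y$ and $\Delta$ for $\x\y$. Define two ring homomorphisms $\QQ[\x,\y,\theta]\to\CH^*(\tX)$ by
\[
\Phi_b:(\x,\y,\theta)\mapsto(H+E,\ E,\ b^*\theta),\qquad
\Phi_m:(\x,\y,\theta)\mapsto(H,\ 2E,\ m^*\theta).
\]
By Lemma \ref{lem:div}, they agree with $b^*\Phi$ and $m^*\Phi$ on symmetric polynomials. For arbitrary $f$,
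\begin{equation}\label{eq:pushpoly}
m_*\Phi_m(f)=4^g\,\Phi\Big(\frac{f+\bar f}{2}\Big),\qquad
b_*\Phi_b(f)=\Phi\Big(\frac{\x f-\y\bar f}{\x-\y}\Big).
\end{equation}
Indeed, all terms are linear over the symmetric polynomials, so it suffices to take $f=1$ and $f=\x$. These cases follow from Lemma \ref{lem:div} and $b_*E=0$.

For an indeterminate $u$, put
\[
q(u)=\theta-\tfrac12\big(\x u^2+\y(u+1)^2\big),\qquad q_c(u)=q(u)^c/c!\,.
\]
Then
\begin{equation}\label{eq:q}
\bar q(u)=q(-1-u),\qquad \Phi_m\big(q(2u)\big)=4\,\Phi_b\big(q(u)\big).
\end{equation}
In the second identity, both sides equal $4b^*\theta-2u^2H-(4u^2+4u+2)E$.

Let $\fB$ be the linear operator $u^n\mapsto B_n$, so that $\fB(e^{us})=s/(e^s-1)$. Testing on $e^{us}$ shows that every polynomial $F$ satisfies the reflection and duplication formulas
\begin{equation}\label{eq:bern}
\fB F(-1-u)=\fB F(u),\qquad \fB F(2u)+\fB F(2u+1)=2\,\fB F(u).
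\end{equation}
In particular, $\fB q_c(u)$ is symmetric.

\begin{lemma}\label{lem:S}
We have $\sfS_g^c=\Phi(\fB q_c(u))$.
\end{lemma}

\begin{proof}
Expanding the exponential gives $\fB e^{q(u)}=e^\theta\sum_{k,l\geq0}s_{k,l}\x^k\y^l$, and in particular $s_{k,l}=s_{l,k}$. Since $j^*D=\alpha_1+\alpha_2$ and $j^*\Delta=\alpha_1\alpha_2$, the projection formula gives
\begin{equation}\label{eq:jpush}
\tfrac12\,j_*f(\alpha_1,\alpha_2)=\Phi(\x\y f)\qquad\text{for symmetric }f\in\QQ[\x,\y].
\end{equation}
The normal bundle of $Y\to\tX$ is $N_i(-E)$, so $c_1(N_i)$ is the pullback of $H+E$. By \eqref{eq:pushpoly},
\[
\tfrac12\,i_*c_1(N_i)^{k-1}=b_*\Phi_b\big((\x-\y)\x^{k-1}\big)=\Phi(\x^k+\y^k).
\]
Substituting these two formulas into \eqref{eq:S} proves the lemma.
\end{proof}

\begin{proposition}\label{pro:fixed}
For all $c$, we have $T'\sfS_g^c=4^{g-c}\,\sfS_g^c$.
\end{proposition}

\begin{proof}
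Put $f=\fB q_c(2u)$. By Lemma \ref{lem:S} and \eqref{eq:q}, $b^*\sfS_g^c=4^{-c}\Phi_m(f)$. The reflection formula gives $\bar f=\fB q_c(-1-2u)=\fB q_c(2u+1)$. The duplication formula then gives $f+\bar f=2\,\fB q_c(u)$. Now apply \eqref{eq:pushpoly}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unit}}

The unit section misses $Z$ and is fixed by doubling, so $T'[e]=[e]$. By Proposition \ref{pro:fixed}, $T'$ also fixes $\sfS_g^g$. The difference $[e]-\sfS_g^g$ is a boundary class by Lemma \ref{lem:ab}(c), so it vanishes by Proposition \ref{pro:unique}. For $c>g$, the same three results give $\sfS_g^c=0$. \qed

\section{Weight decomposition}\label{sec:weight}

\subsection{The shear and polynomiality}

Along $Z^2$, the stack $X^2$ has the local equation $x_1y_1=x_2y_2$ of an ordinary threefold double point. Let $V$, $V'$ and $\tV$ be the models obtained by cutting every unit square along its diagonal, along its antidiagonal, and along both. Then $V$ and $V'$ are the two small resolutions of $X^2$. Their exceptional loci $F$ and $F'$ are $\PP^1$-bundles over $Z^2$. The model $\tV$ is the blowup of $V$ along $F$, and also of $V'$ along $F'$. Its exceptional divisor is
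\[
\varpi:Q=F\times_{Z^2}F'\to Z^2 .
\]

The shear $\phi(r_1,r_2)=(r_1,r_1+r_2)$ carries the cells of $V'$ bijectively to those of $V$. By Lemma \ref{lem:extend}, it induces an isomorphism $V'\cong V$. Let $f:\tV\to V$ be the blowup, let $f':\tV\to V'\cong V$ be the extension of the shear, and set
\[
U=f'_*f^*:\CH^*(V)\to\CH^*(V).
\]
Let $\epsilon:\CH^*(Z^2)\to\CH^*(V)$ be pullback to $F'$ followed by pushforward to $V'\cong V$. Apply $f'_*$ to \eqref{eq:blowup} and use flat base change for $Q=F\times_{Z^2}F'$. This gives
\begin{equation}\label{eq:flop}
Uf_*\xi=f'_*\xi+\epsilon\big(\varpi_*(\xi|_Q)\big)\qquad\text{for all }\xi\in\CH^*(\tV).
\end{equation}

\begin{lemma}\label{lem:step}
Let $v_N$ be the class of the closure of $\tau_N$ in $V$. Then $Uv_N=v_{N+1}$.
\end{lemma}

\begin{proof}
Let $\xi$ be the class of the closure of $\tau_N$ in $\tV$. Then $f_*\xi=v_N$ and $f'_*\xi=v_{N+1}$. The class $\varpi_*(\xi|_Q)$ has dimension $\dim X-1$ and is supported on $\overline{\tau_N}\cap Z^2$. By \eqref{eq:finite}, this locus has dimension at most $\dim Z=\dim X-2$. So the last term of \eqref{eq:flop} vanishes.
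\end{proof}

\begin{proposition}\label{pro:unip}
The operator $U$ is unipotent.
\end{proposition}

\begin{proof}
Regard $\X_g^2\to\X_g$ and $C^2\to C$ as abelian schemes via the first projection. On both, $\phi$ is the translation by the diagonal section. The maps $\tr_{(0,n)}$ are also translations of $C^2\to C$. By Lemma \ref{lem:ab}(b), all these maps act as the identity modulo lower weight. In particular, $U$ is unipotent modulo boundary classes.

Modulo $\ZZ^2$, the model $V$ has six cells, which we choose in $[0,1]^2$. They are the origin, the vertical edge at the origin, the two triangles, and the edges
\[
\hh=[(0,0),(1,0)],\qquad \dd=[(0,0),(1,1)].
\]
Let $L$ be the span of all classes $\cl\hh\gamma$ and $\cl\dd\gamma$. Let $\nu_n:C^2\to Z^2$ be the double cover given by the square $[0,1]\times[n-1,n]$. The shear takes the antidiagonal of this square to $\hh+(0,n)$. Hence
\[
\epsilon(\nu_{n*}\gamma)=\cl{\hh+(0,n)}{\phi_*\gamma},
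\]
and the image of $\epsilon$ lies in $L$.

We first compute $U$ on $L$. The stratum $\tV_\hh$ meets $Q$ transversally in two sections, which lie over $\nu_0$ and $\nu_1$. It maps isomorphically to $V_\hh$ under $f$ and to $V_\dd$ under $f'$. So \eqref{eq:flop} gives
\[
U\cl\hh\gamma=\cl{\dd}{\phi_*\gamma}+\cl{\hh}{\phi_*\gamma}+\cl{\hh+(0,1)}{\phi_*\gamma}.
\]
The stratum of $\tV$ given by the half-diagonal $[(0,0),(\frac12,\frac12)]$ maps isomorphically to $V_\dd$ under $f$. Its fibers are fibers of $Q\to F'$. They are contracted by $f'$, and $Q$ has degree $-1$ on them. So \eqref{eq:flop} gives
\[
U\cl\dd\gamma=-\cl{\hh+(0,1)}{\phi_*\gamma}.
\]
Let $L_w\subseteq L$ be spanned by the classes with $\gamma\in W_w(C^2)$. By \eqref{eq:shift}, $U$ acts on such a pair $\cl\hh\gamma,\cl\dd\gamma$ modulo $L_{w-1}$ through the unipotent matrix
\[
\begin{pmatrix}2&-1\\1&0\end{pmatrix}.
\]
Thus $U$ preserves $L$ and is unipotent on it.

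Now let $\sigma$ be one of the other four cells. If $\sigma$ is a triangle, let $\tilde\sigma$ be the half of it that contains its vertical side. Otherwise let $\tilde\sigma=\sigma$. Then $\tilde\sigma$ is a cell of $\tV$, and $\phi(\tilde\sigma)\subseteq\sigma+(0,n)$, where $n=1$ for the lower triangle and $n=0$ in the other cases. Both $f$ and $f'$ are birational on the corresponding strata. So \eqref{eq:flop} with $\xi=\cl{\tilde\sigma}{\gamma}$ gives
\[
U\cl\sigma\gamma\equiv\cl{\sigma}{\tr_{(0,n)}^*\phi_*\gamma}\pmod L .
\]
Hence $U$ is also unipotent on the boundary classes modulo $L$.
\end{proof}

\subsection{Motivic decomposition}

\begin{lemma}\label{lem:comp}
For $M,N\geq1$, we have $\Gamma_N\circ\Gamma_M=\Gamma_{NM}$.
\end{lemma}

\begin{proof}
The composition is the pushforward of a refined intersection class of dimension $\dim X$ on
\[
\{(x_1,x_2,x_3)\in X^3:(x_1,x_2)\in\overline{\tau_N},\ (x_2,x_3)\in\overline{\tau_M}\}.
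\]
By \eqref{eq:finite}, this locus is finite over the third factor. Its part over $\partial B$ thus has dimension less than $\dim X$. So the class is determined by its restriction over $\A_g$, where it is the fundamental class of $\{(x,Nx,NMx)\}$.
\end{proof}

\begin{lemma}\label{lem:spec}
\begin{enumerate}[label=(\alph*)]
\item For $\gamma\in\CH^*(C)$, we have $Tj_*\gamma=2\,j_*\mu^*(\gamma+\tr_{-1}^*\gamma)$.
\item The operator $\Gamma_2\circ-$ on $\CH_*(X^2)$ has spectrum in $\{1,2,4,\dots,2^{2g}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\cD$, the preimage $m^{-1}(Z)$ has two components, given by the cells $[0,\frac12]$ and $[\frac12,1]$. By \eqref{eq:chart}, each is a thickening of $C$ that is flat of degree two over $C$. Under $m$ they map through $\mu$ to $X_{[0,1]}$ and $X_{[1,2]}$, respectively. Under $b$, both reduced components map identically to $X_{[0,1]}$. Together with \eqref{eq:shift}, this proves (a). The computation takes place at the level of cycles, so it remains valid after the base change $Y\to\cD$.

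Since $m$ is flat, the operator in (b) is $(1\times b)_*(1\times m)^*$. Over $\A_g$ it is pullback by doubling on an abelian scheme of dimension $g$, so it has the required spectrum there. The boundary classes are pushed forward from $Y\times_BX$, compatibly with the operator. This space is the union of the closed part $Y\times_\cD C$ and the open part $Y\times_BG$. Use the weights $0\le w\le2g-2$ of the abelian scheme $Y\times_\cD C\to Y$. On the closed part, (a) and Lemma \ref{lem:ab}(b) give the values $2^{w+2}$. On the open part the operator is pullback by doubling. As this part is a $\Gm$-torsor over $Y\times_\cD C$, we get the values $2^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}(a) and (b)]
By Lemma \ref{lem:step} and Proposition \ref{pro:unip},
\[
v_N=U^{N-1}v_1=\sum_{n\geq0}\binom{N-1}{n}(U-1)^nv_1
\]
is a polynomial in $N$. Pushing forward to $X^2$ and transposing, we obtain a finite sum $\Gamma_N=\sum_kN^k\w_k$. Comparing coefficients in Lemma \ref{lem:comp} shows that the $\w_k$ are orthogonal projectors. Their sum is the diagonal $\Gamma_1$. Moreover $\Gamma_2\circ\w_k=2^k\w_k$, so $\w_k=0$ for $k>2g$ by Lemma \ref{lem:spec}(b). Over $\A_g$, the class $\w_{2g}$ acts as the identity on $[e]$, so it is nonzero.

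It remains to identify the realization when $\Bbbk$ is algebraically closed of characteristic zero. Let $I_k$ be the intersection complex on $B$ of the local system $R^k\pi_*\QQ|_{\A_g}$, normalized to start in degree zero. The decomposition theorem \cite{BBDG} says that $R\pi_*\QQ$ is a sum of shifted simple perverse sheaves. Thus
\[
R\pi_*\QQ\cong\bigoplus_kI_k[-k]\oplus J,\qquad\text{with $J$ supported on }\partial B.
\]
A boundary fiber is the union of an abelian variety of dimension $g-1$ and a $\Gm$-torsor over it. Its cohomology therefore has total dimension at most $3\cdot4^{g-1}$. The local monodromy on $H^1$ of a nearby fiber is a transvection, so its invariants in $\bigwedge^*H^1$ have dimension $3\cdot4^{g-1}$. These invariants are the degree zero stalks of the $I_k$. Hence $J=0$.

A direct summand of $R\pi_*\QQ$ is now determined, up to isomorphism, by its restriction to $\A_g$. There $\Gamma_N$ acts on $R^k\pi_*\QQ$ by $N^k$. So the realization of $h_k$ is $I_k[-k]$.
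\end{proof}

\subsection{Multiplicativity}

\begin{lemma}\label{lem:product}
For $\alpha,\beta\in\CH^*(X)$, we have
\begin{align}
T(\alpha\beta)&=T\alpha\cdot T\beta-\tfrac12\,j_*\mu^*\Big(\int_1\alpha\cdot\int_1\beta\Big),\label{eq:product}\\
\int_0T\alpha&=\mu^*(2+\tr_{1*}+\tr_{-1*})\int_0\alpha\,.\label{eq:intT}
\end{align}
\end{lemma}

\begin{proof}
Put $\eta(\alpha)=p_*\kappa^*m^*\alpha\in\CH^*(Z)$. By \S\ref{sec:double}, its pullbacks to $X_{[0,1]}$ and $X_{[-1,0]}$ are $\int_{\pm1/2}m^*\alpha=\mu^*\int_{\pm1}\alpha$. Formula \eqref{eq:blowup} reads
\begin{equation}\label{eq:mstar}
b^*T\alpha=m^*\alpha+\kappa_*p^*\eta(\alpha).
\end{equation}
Multiply by $m^*\beta$ and apply $b_*$. This shows that $T\alpha\cdot T\beta-T(\alpha\beta)$ is the pushforward of $\eta(\alpha)\eta(\beta)$ from $Z$, which is \eqref{eq:product}.

Next apply $\int_0$ to \eqref{eq:mstar}. The first term on the right gives $2\mu^*\int_0\alpha$. The second gives $\mu^*\int_1\alpha+\mu^*\int_{-1}\alpha$, with one summand for each section in which $\tX_0$ meets $E$. By \eqref{eq:shift}, this is \eqref{eq:intT}.
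\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}(c)]
By parts (a) and (b), $T$ is diagonalizable and $\CH^*(h_k)$ is its eigenspace for $2^k$. Let $\alpha\in\CH^*(h_k)$ and $\beta\in\CH^*(h_l)$.

By Lemma \ref{lem:ab}(b), the operator on the right of \eqref{eq:intT} acts on $W_w(C)/W_{w-1}(C)$ by $2^{w+2}$. It multiplies $\int_0\alpha$ by $2^k$. Hence $\int_0\alpha$ lies in $W_{k-2}(C)$, and so does its translate $\int_1\alpha$. Likewise $\int_1\beta\in W_{l-2}(C)$.

By Lemma \ref{lem:spec}(a), $T$ preserves $j_*W_w(C)$ and has spectrum in $\{4,8,\dots,2^{w+2}\}$ there. So $j_*W_w(C)\subseteq W_{w+2}$. Now \eqref{eq:product} gives
\[
(T-2^{k+l})(\alpha\beta)\in j_*W_{k+l-4}(C)\subseteq W_{k+l-2}.
\]
Therefore $\alpha\beta$ has no component of weight greater than $k+l$.
\end{proof}

\section{Tautological relations}\label{sec:rel}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
By Theorem \ref{thm:dec}, the eigenvalues of $T$ are at most $4^g$. It is therefore enough to show that $T\St_g^c=4^c\,\St_g^c$ for $c\geq1$.

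By \eqref{eq:jpush}, $\St_g^c=\Phi(P_c)$, where $P_c$ is the degree $c$ part of $e^\theta(1-\sum_{k,l\geq1}a_{k,l}\x^k\y^l)$. The beta integral shows that the coefficient of $\x^k\y^l$ in $\int_{-1}^0e^{q(u)-\theta}du$ is
\[
\frac{a_{k,l}}{2k+2l+1}=-a_{k+1,l}-a_{k,l+1}\,.
\]
Also $e^{q(-1)-\theta}=\sum_ka_{k,0}\x^k$ and $e^{q(0)-\theta}=\sum_la_{0,l}\y^l$. Comparing coefficients, we obtain
\begin{equation}\label{eq:integral}
(\x+\y)P_c=\y\,q_c(-1)+\x\,q_c(0)+\x\y\int_{-1}^0q_{c-1}(u)\,du .
\end{equation}
Let $\psi$ be the substitution $(\x,\y,\theta)\mapsto(\x-\y,\,2\y,\,4\theta-\y)$. Then $\Phi_m=\Phi_b\circ\psi$ and $\psi\, q(2u)=4q(u)$. Applying $\psi$ to \eqref{eq:integral} gives
\[
(\x+\y)\,\psi P_c=4^c\Big(2\y\,q_c(-\tfrac12)+(\x-\y)\,q_c(0)+\y(\x-\y)\int_{-1/2}^0q_{c-1}(u)\,du\Big).
\]
Since $\bar q(u)=q(-1-u)$, the operation $f\mapsto(\x f-\y\bar f)/(\x-\y)$ turns the bracket into the right side of \eqref{eq:integral}. It therefore sends $\psi P_c$ to $4^cP_c$. By \eqref{eq:pushpoly}, $T\St_g^c=b_*\Phi_b(\psi P_c)=4^c\,\St_g^c$.
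\end{proof}

\end{document}
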